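\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\title{The Isomorphism Problem for Cohomology Rings of Moduli of Point Configurations on the Projective Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the rational cohomology rings of moduli of ordered point configurations on the projective line up to isomorphism, for arbitrary stabilities. The ring determines the semi-stable locus up to renumbering the points and up to one involution, a Regge symmetry among four heavy points. As an application, we decide which small desingularizations of the symmetric quotient have isomorphic cohomology rings.
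\end{abstract}

\section{Introduction}

The quotient of $(\PP^1)^m$ by $\PGL_2$ depends on the choice of a stability condition $\theta$, that is, on a weight for each of the $m$ points. For generic weights it is a smooth projective variety $M^\theta$ of dimension $m-3$, also known as a spatial polygon space. It is natural to ask how much of $\theta$ is remembered by the cohomology ring.

The integral cohomology ring of $M^\theta$ is computed by Hausmann and Knutson \cite{HK}. Farber, Hausmann and Sch\"utz \cite[Thm.~3]{FHS} prove that, for $m\neq4$, the cohomology ring with coefficients in $\mathbb{Z}/2$ or $\mathbb{Z}$ determines the chamber of $\theta$ up to permutation. This does not decide the question over $\Q$. Franzen and Reineke \cite{FR} give a presentation of the rational Chow ring of the semi-stable stack for every stability. They use it to show that two particular small desingularizations of the symmetric quotient of $2n\geq6$ points have non-isomorphic rational cohomology rings.

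In this paper we solve the isomorphism problem for these rings completely; see Theorem~\ref{t:main}. We allow every stability, generic or not, and every coefficient field of characteristic different from $2$. The answer differs from the integral one. Call four indices a heavy quadruple if any three of them carry more than half of the total weight. Replacing these four weights $\theta_a$ by $c-\theta_a$, for large $c$, often changes the chamber, but it never changes the ring. We prove that this operation and permutations account for all coincidences. In particular, we obtain the rational homotopy classification of the varieties $M^\theta$.

After some preparations in Sections~\ref{s:stab} and~\ref{s:rings}, the proof splits into two cases, which are combined in Section~\ref{s:main}. If there is no heavy quadruple, we recover from the ring a finite point set in projective space, and from this set a pair of simplicial complexes (Section~\ref{s:center}). If there is one, we study the elements of square zero (Section~\ref{s:heavy}).

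The arguments also apply to quotients which are not projective. In Section~\ref{s:small} we treat all $2^{\binom{2n}{n}/2}$ small desingularizations of the symmetric quotient obtained by choosing one of the two local resolutions at each singular point. For $n\geq4$, two of them have isomorphic cohomology rings only if they differ by a permutation. For $n=3$, the case of the Segre cubic, there is exactly one exceptional pair up to permutation; see Theorem~\ref{t:small}.

\section{Stability Conditions and Sign Functions}\label{s:stab}

Let $m\geq4$ and $[m]=\{1,\ldots,m\}$. A stability condition is a tuple of rationals $0<\theta_i<1$, $i\in[m]$, with sum $2$. These are the weights with non-empty stable locus \cite[Sect.~3]{FR}. A configuration is semi-stable if the points indexed by $I$ do not all coincide whenever $\sum_{i\in I}\theta_i>1$.

We identify a vertex $\epsilon$ of the cube $\{\pm1\}^m$ with the set $\{i\mid\epsilon_i=1\}$. We write $\epsilon_I=\sigma$ if $\epsilon_i=\sigma$ for all $i\in I$. Monotone means weakly increasing in every coordinate.

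\begin{defn}
A \emph{sign function} is an odd monotone map $f:\{\pm1\}^m\to\{-1,0,1\}$ which equals $-1$ on singletons and never vanishes at both ends of an edge. It is \emph{generic} if it has no zeros. A subset $I$ is \emph{forbidden} if $f(I)=1$. We write $f\sim f'$ if $f$ and $f'$ differ by a permutation of $[m]$.
\end{defn}

Any two forbidden subsets intersect. A stability condition gives the sign function $f_\theta(\epsilon)=\sgn\sum_i\theta_i\epsilon_i$, which carries the same information as its semi-stable locus. Generic sign functions correspond to the full maximally-biconnected complexes of Hubbard \cite{Hub}.

\begin{lem}\label{l:monotone}
Let $g,g'$ be monotone functions on a cube, and let $s$ be a vector of signs with $g'(s\epsilon)=g(\epsilon)$ for all $\epsilon$. Then $g'=g$.
\end{lem}

\begin{proof}
If $s_i=-1$, then $g$ is both weakly increasing and weakly decreasing in $\epsilon_i$, so it does not depend on $\epsilon_i$.
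\end{proof}

A \emph{center} of $f$ is an index which lies in every forbidden set of at most three elements. A \emph{heavy quadruple} is a four-element set all of whose three-element subsets are forbidden. The existence of a center is called normality in \cite{FHS}, where the next observation is also made.

\begin{lem}\label{l:dichotomy}
The sign function of a stability condition has a center or a heavy quadruple.
\end{lem}

\begin{proof}
Let $\theta_1\geq\ldots\geq\theta_m$. If $\{2,3,4\}$ is forbidden, then $\{1,2,3,4\}$ is heavy. Otherwise $1$ is a center.
\end{proof}

Suppose that $K=\{1,2,3,4\}$ is heavy, and put $N=[m]-K$. Then $f(I)=1$ if $|I\cap K|\geq3$, and $f(I)=-1$ if $|I\cap K|\leq1$. So $f$ is determined by the three functions
$$
g_1(\eta)=f(1,1,-1,-1,\eta),\quad g_2(\eta)=f(1,-1,1,-1,\eta),\quad g_3(\eta)=f(1,-1,-1,1,\eta)
$$
on $\{\pm1\}^N$. Every triple of monotone $\{-1,0,1\}$-valued functions without a vanishing edge occurs. The \emph{dual} of $g$ is $g^*(\eta)=-g(-\eta)$.

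\begin{defn}
The \emph{Regge transform} $f^*$ of $f$ is the sign function with triple $(g_1^*,g_2^*,g_3^*)$.
\end{defn}

If $f=f_\theta$, then $f^*$ again comes from a stability condition: replace $\theta_a$ by $c-\theta_a$ for $a\in K$ and $c\gg0$, and rescale. The name refers to the analogous symmetry of $6j$-symbols; see \cite{Boa}.

\begin{lem}\label{l:triples}
Let $K$ be heavy for $f$ and $f'$. Then $f\sim f'$ if and only if their triples agree after permuting $N$, permuting the three functions, and dualizing an even number of them. In particular, the class of $f^*$ depends only on the class of $f$. If $f=f_\theta$, then $f^*\sim f$ if and only if $g_i^*=g_i$ for some $i$.
\end{lem}

\begin{proof}
The permutations of $K$ permute the $g_i$ and dualize an even number of them, in all possible ways. So for the first claim it suffices to show that any two heavy quadruples of $f$ are exchanged by a symmetry of $f$. Since forbidden sets intersect, they have the form $T\cup\{a\}$ and $T\cup\{b\}$. A set $I$ containing exactly one of $a,b$ has $f(I)=1$ if $|I\cap T|\geq2$, and $f(I)=-1$ otherwise. Hence the transposition $(a\,b)$ preserves $f$.

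If some $g_i$ is self-dual, then $f^*\sim f$ by the first claim. For $f=f_\theta$ we have $g_i\geq g_i^*$ or $g_i\leq g_i^*$, so $\sum_\eta g_i(\eta)\neq0$ unless $g_i$ is self-dual. The product of these three sums is an invariant of the class of $f$, and it changes sign under the Regge transform.
\end{proof}

\section{Cohomology Rings of Moduli of Point Configurations}\label{s:rings}

Let $k$ be a field of characteristic different from $2$. Isomorphisms are isomorphisms of graded $k$-algebras. When deriving consequences from the existence of an isomorphism, we assume without loss of generality that $k$ is algebraically closed.

The ring $\cA=k[X_1,\ldots,X_m]/(X_i^2-X_j^2)$ is the homogeneous coordinate ring of the $2^{m-1}$ points $[\epsilon]\in\PP^{m-1}$. For $i\in I$ put
$$
R_I=\prod_{j\in I-\{i\}}(X_i+X_j)\in\cA.
$$
Its value at $\epsilon$ is $(\pm2)^{|I|-1}$ if $\epsilon_I=\pm1$, and zero otherwise. So it does not depend on $i$. We define
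$$
\cA^f=\cA/(R_I\mid I\text{ forbidden}),\qquad \cA^\theta=\cA^{f_\theta}.
$$
The relations of $\cA^f$ vanish exactly at the points $[\epsilon]$ with $f(\epsilon)=0$. For $k=\Q$, the ring $\cA^\theta$ is the Chow ring of the $\theta$-semi-stable stack by \cite[Sect.~4]{FR}; the second generator $S_I$ used there equals $X_iR_I$.

Let $U_f\subseteq(\PP^1)^m$ be the set of complex configurations in which no forbidden set of points coincides. Kirwan's method \cite{Kir} identifies $\cA^f$ in general.

\begin{prop}\label{p:pres}
We have $H^*_{\PGL_2}(U_f;k)\cong\cA^f$, with $X_i$ in cohomological degree $2$. In particular, $H^*(M^\theta;k)\cong\cA^\theta$ for generic $\theta$.
\end{prop}

\begin{proof}
As $2$ is invertible, the equivariant cohomology of $(\PP^1)^m$ is $\cA$, where $2X_i$ is the Chern class of the tangent bundle of the $i$th factor. The diagonal $p_i=p_j$ has class $X_i+X_j$. The complement of $U_f$ is the disjoint union, over forbidden $I$, of the loci $\Omega_I$ where $I$ is the exact set of indices lying at some point. The closure of $\Omega_I$ has class $R_I$.

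Remove the $\Omega_I$ in order of decreasing $|I|$. Each is a bundle of affine spaces over $\PP^1$, with equivariant cohomology $k[X_i]$ for $i\in I$. The Euler class $(2X_i)^{|I|-1}$ of its normal bundle is not a zero divisor. So at each step the Gysin map is injective, and restriction is surjective with kernel generated by $R_I$.
\end{proof}

Let $\chi$ denote the product of all coordinates on a cube. The square-free monomials form an orthogonal basis of the $k$-valued functions. Hence a function $h$ on a $d$-dimensional cube satisfies
\begin{equation}\label{e:orth}
\deg h\leq r\quad\Longleftrightarrow\quad\sum_\epsilon\chi(\epsilon)h(\epsilon)P(\epsilon)=0\ \text{ for all polynomials $P$ with }\deg P<d-r.
\end{equation}
The following functional is, for generic stabilities, a form of the volume formula in \cite{Man}. We only need its definition.

\begin{lem}\label{l:int}
The functional $\int_fP=\sum_\epsilon\chi(\epsilon)f(\epsilon)P(\epsilon)$ on $\cA_{m-3}$ descends to $\cA^f_{m-3}$.
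\end{lem}

\begin{proof}
The summand is invariant under $\epsilon\mapsto-\epsilon$. So for $I$ forbidden and $\deg P=m-2-|I|$, the number $\int_fR_IP$ is a multiple of the sum of $\chi P$ over the face $\epsilon_I=1$. This face has dimension $m-|I|$, so the sum vanishes by \eqref{e:orth}.
\end{proof}

\section{Sign Functions with a Center}\label{s:center}

Our aim in this section is the following rigidity statement.

\begin{prop}\label{p:center}
If $f'$ has a center and $\cA^f\cong\cA^{f'}$, then $f\sim f'$.
\end{prop}

Let $\Delta$ be a simplicial complex of subsets of $[r]$; we always require $\emptyset\in\Delta$. Use coordinates $V_0,\ldots,V_r$ on $\PP^r$, and let $Z(\Delta)$ be the set of points $p_J=(1,\one_J)$ for $J\in\Delta$, where $\one_J$ is the indicator vector. Write $V_J=\prod_{j\in J}V_j$. The ideal of $Z(\Delta)$ is
\begin{equation}\label{e:ideal}
\big(V_i(V_i-V_0),\ V_J\ \big|\ i\in[r],\ J\notin\Delta\big).
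\end{equation}
Indeed, the quotient is spanned over $k[V_0]$ by the $V_J$ with $J\in\Delta$, and their values on $Z(\Delta)$ form a unitriangular matrix.

The next lemma is an analogue of Gubeladze's theorem on monomial ideals \cite{Gub98}, which is the key tool in \cite{FHS}. The last step of its proof is the torus argument known from face rings, as in \cite{Gub22}.

\begin{lem}\label{l:complex}
Let $\Delta_0\subseteq\Delta$ and $\Delta_0'\subseteq\Delta'$ be complexes such that $\Delta$ and $\Delta'$ have vertex set $[r]$. Suppose that an automorphism of $\PP^r$ maps $Z(\Delta)$ onto $Z(\Delta')$ and $Z(\Delta_0)$ onto $Z(\Delta_0')$. Then a permutation of $[r]$ maps $(\Delta,\Delta_0)$ to $(\Delta',\Delta_0')$.
\end{lem}

\begin{proof}
The pull-back of $V_0$ is a linear form $\rho$ without zeros on $Z(\Delta)$. We normalize it to $\rho=V_0-\ell$ with $\ell=\sum_{i\geq1}c_iV_i$.

We claim that $C=\{i\mid c_i\neq0\}$ contains no edge of $\Delta$. An edge $\{i,j\}$ gives the relation $p_\emptyset-p_i-p_j+p_{ij}=0$. It becomes a relation among four distinct vectors $p_J$, $J\in\Delta'$, with the non-zero coefficients $1,-\rho(p_i),-\rho(p_j),\rho(p_{ij})$. These sum to zero. Every coordinate which is not constant on the four vectors splits the coefficients into two pairs with sum zero. As the vectors are distinct, two different splittings occur. So the coefficients are $1,1,-1,-1$ in some order. It follows that $\rho(p_i)=1$ or $\rho(p_j)=1$, which proves the claim.

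Reducing \eqref{e:ideal} modulo $\rho$ gives the ideal
$$
\frb_\ell(\Delta)=\big(V_i(V_i-\ell),\ V_J\ \big|\ i\in[r],\ J\notin\Delta\big)\subseteq k[V_1,\ldots,V_r].
$$
It has colength $|\Delta|$, because $\rho$ is a non-zero divisor on the coordinate ring of $Z(\Delta)$. By the claim, and since $c_i\neq1$, we may replace the generators $V_i(V_i-\ell)$ with $i\in C$ by $V_i^2$. Now multiply the variables indexed by $C$ by $t$, and let $t\to0$. The limit ideal contains $\frb_0(\Delta)$, so it equals $\frb_0(\Delta)$ by colength. The same degeneration works for $\Delta_0$.

Regard the pairs $b=(\frb_0(\Delta),\frb_0(\Delta_0))$ and $b'=(\frb_0(\Delta'),\frb_0(\Delta_0'))$ as points in a product of Grassmannians. By hypothesis, $(\frb_\ell(\Delta),\frb_\ell(\Delta_0))$ lies in the $\GL_r$-orbit of $b'$. So $b$ lies in the closure of this orbit. By symmetry, $b'$ lies in the closure of the orbit of $b$. Therefore $b'=\gamma b$ for some $\gamma\in\GL_r$.

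Let $D$ be the diagonal torus. Both $D$ and $\gamma D\gamma^{-1}$ are maximal tori in the stabilizer of $b'$, so they are conjugate there \cite[Cor.~11.3]{Bor}. We may thus assume that $\gamma$ normalizes $D$. Then $\gamma$ is a monomial matrix, and its permutation matches the complexes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:center}]
Let $\phi:\cA^{f'}\to\cA^f$ be an isomorphism. The dimensions in degrees $1$ and $2$ detect whether there is a forbidden set of at most three elements. So either both sign functions have a forbidden triple, or neither has.

\emph{Case 1: there are no forbidden triples.} Then both functions equal $-1$ on all pairs. There are no linear relations, and the quadratic ones are the forms $\sum c_aX_a^2$ with $\sum c_a=0$. The relation $\phi(X_i)^2-\phi(X_j)^2$ has rank two, so $\phi(X_i)$ and $\phi(X_j)$ span a coordinate plane. Intersecting two such planes shows that $\phi(X_i)$ is a multiple of a variable. After renumbering and rescaling we have $\phi(X_i)=s_iX_i$ with $s_i=\pm1$, as in \cite[Sect.~5]{FR}.

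Put $h(\epsilon)=f'(s\epsilon)$. Then $h$ and $f$ have the same zeros. If $I$ is forbidden for $f$, Lemma~\ref{l:int} for $f'$ gives $\sum\chi hR_IP=0$ for all forms $P$ of degree $m-2-|I|$. By \eqref{e:orth}, $h$ is affine on the face $\epsilon_I=1$, where it takes values $\pm1$.

Let $\one=(1,\ldots,1)$, and let $L$ be the set of $i$ such that $h$ changes when the $i$th coordinate of $\one$ is flipped. If $i,j\in L$ were distinct, flipping both would give the value $-3h(\one)\neq\pm1$. This is impossible because $[m]-\{i,j\}$ is forbidden. If $L=\{i\}$, then $h=h(\one)\epsilon_i$ wherever $f=1$. By oddness, $\epsilon_if'$ is then constant off the zeros of $f'$. This contradicts $f'([m])=f'([m]-\{i\})=1$. So $L$ is empty and $h=\pm f$. Replacing $s$ by $-s$ if necessary, Lemma~\ref{l:monotone} gives $f'=f$.

\emph{Case 2: there are forbidden triples.} For $c\in[m]$ consider the complexes
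$$
\Delta^c=\{J\subseteq[m]-\{c\}\mid f(J\cup\{c\})\leq0\},\qquad\Delta^c_0=\{J\in\Delta^c\mid f(J\cup\{c\})=-1\}.
$$
Together they determine $f$. In the coordinates $V_0=X_c$ and $V_i=(X_c+X_i)/2$, essentially those of \cite{HK}, the set $Z(\Delta^c)$ is
$$
Z_c=\{[\epsilon]\mid\epsilon_c=1,\ f(\epsilon)\leq0\}.
$$
Removing the zeros of $f$ leaves $Z(\Delta_0^c)$. By \eqref{e:ideal}, the ideal of $Z_c$ in $\cA$ is generated by the $R_I$ with $I$ forbidden and $c\in I$. Define $Z'_c$ likewise for $f'$.

Let $c'$ be a center of $f'$. The ideal of $Z'_{c'}$ is contained in the defining ideal of $\cA^{f'}$, and agrees with it in degrees at most $2$. So $\phi$ induces a projective equivalence of $Z'_{c'}$ with a set $S\subseteq\PP^{m-1}$ having the following properties.
\begin{enumerate}
\item[(i)] $S$ consists of points $[\epsilon]$, and none of them is constant on a forbidden triple of $f$.
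\item[(ii)] Every form vanishing on $S$ is zero in $\cA^f$. In particular, $S$ contains the zeros of $f$.
\item[(iii)] $S$ imposes independent conditions on forms of degree $m-4$.
\end{enumerate}
For (iii), note that $f'=-1$ on every pair avoiding $c'$, since otherwise some triple avoiding $c'$ would be forbidden. Hence the faces $J$ of the complex of $Z'_{c'}$ have at most $m-4$ elements, and we can use the monomials $V_0^{m-4-|J|}V_J$.

We claim that $Z_c\subseteq S$ for some center $c$ of $f$. By (ii), the functional $\int_f$ is a linear combination of evaluations at points of $S$. So there is an odd function $\lambda$, equal to $f$ outside $S$, with $\sum\chi\lambda P=0$ for all $P\in\cA_{m-3}$. By parity, the same holds for all polynomials of degree at most $m-3$. By \eqref{e:orth} and oddness, $\lambda=\sum\lambda_i\epsilon_i$ is linear.

Let $T$ be any forbidden triple. By (i), $\lambda=1$ on the face $\epsilon_T=1$. Thus $\lambda_i=0$ for $i\notin T$, and $\sum_{i\in T}\lambda_i=1$. For $i\in T$, the face $\epsilon_i=-1$, $\epsilon_{T-\{i\}}=1$ has dimension $m-3$. By \eqref{e:orth} and (iii), one of its points lies outside $S$. At this point $1-2\lambda_i=f=\pm1$, so $\lambda_i\in\{0,1\}$. Since the characteristic is not $2$, exactly one $\lambda_i$ equals $1$. Thus $\lambda=\epsilon_c$ for an index $c$ lying in every forbidden triple. Then $c$ also lies in every forbidden pair, so it is a center. On $Z_c$ we have $f\neq\epsilon_c$, which proves the claim.

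In particular $f$ has a center, and the argument also applies with $f$ and $f'$ exchanged. So the minimum of $|Z_c|$ over the centers of $f$ equals the corresponding minimum for $f'$. Choosing $c'$ to attain it, we get $S=Z_c$. As $\phi$ matches the zeros of $f$ and $f'$, Lemma~\ref{l:complex} applies to the linear spans of $Z_c$ and $Z'_{c'}$. It gives $f\sim f'$.
\end{proof}

\section{Sign Functions with a Heavy Quadruple}\label{s:heavy}

We turn to the case in which coincidences occur.

\begin{prop}\label{p:heavy}
Suppose that $f$ and $f'$ have heavy quadruples. Then $\cA^f\cong\cA^{f'}$ if and only if $f'\sim f$ or $f'\sim f^*$.
\end{prop}

Let $K=\{1,2,3,4\}$ be heavy for $f$. Define $u,w_1,w_2,w_3$ by
\begin{align*}
X_1&=u+w_1+w_2+w_3,&X_2&=u+w_1-w_2-w_3,\\
X_3&=u-w_1+w_2-w_3,&X_4&=u-w_1-w_2+w_3.
\end{align*}

\begin{lem}\label{l:heavypres}
The ring $\cA^f$ has generators $u,w_1,w_2,w_3$ and $X_l$ for $l\in N$, and relations
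\begin{gather}
u^2=uw_i=w_iw_j=0\quad(i\neq j),\qquad X_l^2=w_1^2+w_2^2+w_3^2,\label{e:quad}\\
(u+\sigma w_i)\prod_{l\in J}(X_l+\sigma w_i)=0\quad\text{if $\sigma=\pm1$ and $g_i=\sigma$ on the face $\eta_J=\sigma$}.\label{e:face}
\end{gather}
\end{lem}

\begin{proof}
The differences $X_a^2-X_b^2$ and the relations of the triples in $K$ span the same space as the twelve products $(X_a+X_b)(X_a+X_c)$ with $a,b,c\in K$ distinct. These products are $4(u\pm w_i)(u\pm w_j)$ with $i\neq j$. This gives \eqref{e:quad}. The remaining forbidden sets have the form $\{a,b\}\cup J$ with $a,b\in K$ and $J\subseteq N$. Here $X_a+X_b=2(u+\sigma w_i)$ for suitable $i$ and $\sigma$, and $(u+\sigma w_i)(X_a-\sigma w_i)=0$ by \eqref{e:quad}. So their relations become \eqref{e:face}.
\end{proof}

The substitution $w_i\mapsto-w_i$ has the effect of dualizing $g_i$. \emph{Dualizing any of the $g_i$ therefore preserves the ring.} This proves the ``if'' part of the proposition. Explicitly, an isomorphism $\cA^f\to\cA^{f^*}$ is given by $X_a\mapsto\frac12(X_1+X_2+X_3+X_4)-X_a$ for $a\in K$, fixing the other variables. By Lemma~\ref{l:triples}, it remains to recover the $g_i$ from the ring up to permutations and duality.

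We call $i$ \emph{constant} if $g_i$ is identically $1$ or $-1$, \emph{linear} if $g_i=\eta_{l_i}$ for some $l_i\in N$, and \emph{ordinary} otherwise. If $g_i=1$ on a facet $\eta_l=1$ and $g_i=-1$ on a facet $\eta_{l'}=-1$, then $l=l'$ and $i$ is linear. After dualizing, we may therefore assume that constant functions equal $1$, and that no ordinary $g_i$ equals $-1$ on a facet $\eta_l=-1$. For ordinary $i$ we put $v_i=u+w_i$, and we say that $l$ is \emph{tied} to $i$ if $g_i=1$ on the facet $\eta_l=1$.

The relations \eqref{e:face} of degree at most $2$ now amount to
$$
w_i=-u\ \ (i\text{ constant}),\qquad w_iX_{l_i}=0,\ w_i^2=-uX_{l_i}\ \ (i\text{ linear}),\qquad v_iX_l=-v_i^2\ \ (l\text{ tied to }i).
$$
For constant and linear $i$, they imply all the other relations \eqref{e:face}. We obtain the following basis of $\cA^f_2$:
\begin{equation}\label{e:basis}
\begin{gathered}
X_lX_{l'}\ \ (l<l'),\qquad uX_l,\qquad w_iX_l\ \ (i\text{ linear},\ l\neq l_i),\\
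v_i^2\ \ (i\text{ ordinary}),\qquad v_iX_l\ \ (i\text{ ordinary},\ l\text{ not tied to }i).
\end{gathered}
\end{equation}

Let $\mathcal N=\{x\in\cA^f_1\mid x^2=0\}$. Call $f$ \emph{special} if $g_1=g_2=g_3=\eta_l$ for some $l$. In that case $\dim\mathcal N\geq3$, because $\mathcal N$ contains all $\beta u+\sum\gamma_iw_i$ with $\sum\gamma_i^2=0$.

\begin{lem}\label{l:square}
If $f$ is not special, then one of the following holds.
\begin{enumerate}
\item[(a)] $\mathcal N$ is the line $ku$, or the union of two planes meeting in $ku$.
\item[(b)] The automorphism group of $\cA^f$ is transitive on $\mathcal N-\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write an element of $\mathcal N$ as
$$
x=\beta u+\sum_{i\text{ linear}}\gamma_iw_i+\sum_{i\text{ ordinary}}\gamma_iv_i+\sum_l\alpha_lX_l,
$$
and expand $x^2$ in the basis \eqref{e:basis}. At most one $\alpha_l$ is non-zero. If all of them vanish, the conditions are $\gamma_i=0$ for ordinary $i$, and $\sum_{l_i=l}\gamma_i^2=0$ for every $l$. The solutions form a set as in (a).

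Suppose that $\alpha_l=1$, and let $i$ be ordinary. If $l$ were not tied to $i$, we would get both $\gamma_i=0$ and $\gamma_i^2+1=0$. So $l$ is tied to $i$, and $(\gamma_i-1)^2=0$. For linear $i$ with $l_i\neq l$ we get $\gamma_i=0$. The coefficient of $uX_{l_i}$ in $x^2$ is then $-1$ or $-2$, which is impossible. Hence $l$ is \emph{dominant}, by which we mean that it is tied to every ordinary $i$ and equals $l_i$ for every linear $i$. If no index is dominant, we are in case (a).

For a dominant index $l$, put $z=X_l+\sum_{i\text{ ordinary}}v_i$. Let $E_l$ be the span of $u$, $z$ and the $w_i$ with $i$ linear. If dominant indices exist, we have just seen that every element of $\mathcal N$ lies in some $E_l$. Let $p$ be the number of linear indices, and $\omega=uz\neq0$. We compute
$$
u^2=uw_i=zw_i=w_iw_j=0\ \ (i\neq j),\qquad z^2=-p\,\omega,\qquad w_i^2=-\omega.
$$
Thus $xy=q(x,y)\omega$ on $E_l$, for a non-degenerate symmetric form $q$.

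We rewrite the presentation in terms of $E_l$, the $v_i$, and the $X_{l'}$ with $l'\neq l$. Besides $xy=q(x,y)\omega$, we have the relations
$$
E_l\,v_i=0,\qquad v_iv_j=0\ \ (i\neq j),\qquad X_{l'}^2=\sum_iv_i^2-p\,\omega,
$$
and the relations \eqref{e:face} for ordinary $i$. For $\sigma=1$, the latter are redundant if $l\in J$, and read $v_i\prod_{l'\in J}(X_{l'}+v_i)=0$ otherwise. For $\sigma=-1$ we must have $l\in J$. Since $(u-w_i)(X_l-w_i)=2(\omega+v_i^2)$, they read
$$
(\omega+v_i^2)\prod_{l'\in J-\{l\}}(X_{l'}-v_i)=0.
$$
This presentation is invariant under the orthogonal group of $(E_l,q)$, acting trivially on the other generators. By Witt's theorem, this group moves every non-zero isotropic vector to $u$. So (b) holds.
\end{proof}

The next lemma recovers an individual $g_i$.

\begin{lem}\label{l:faces}
Let $\Gamma=\{\eta\mid\eta_l=s_l\text{ for }l\in J\}$ be a face of $\{\pm1\}^N$, possibly a vertex. Then $w_i^2\prod_{l\in J}(w_i+s_lX_l)$ vanishes in $\cA^f$ if and only if $g_i$ is a non-zero constant on $\Gamma$.
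\end{lem}

\begin{proof}
Suppose that $g_i=\sigma\neq0$ on $\Gamma$, and let $J'=\{l\in J\mid s_l=\sigma\}$. By monotonicity, $g_i=\sigma$ on the face $\eta_{J'}=\sigma$. Multiplying the corresponding relation \eqref{e:face} by $w_i$ gives the vanishing.

For the converse let $i=1$. Evaluation at the zeros of $f$ shows that $g_1$ has no zero on $\Gamma$. In $\cA^f$ we have $-4w_1^2=(X_1+X_2)(X_3+X_4)$. The right-hand side is supported where $\epsilon_K$ is constant or equals $\pm(1,1,-1,-1)$. Let $P$ be a form of degree $|N|-1$ in $w_1$ and the $X_l$. The points with constant $\epsilon_K$ contribute nothing to its integral against this product, by \eqref{e:orth}. Hence
$$
\int_fw_1^2P=2\sum_\eta\chi(\eta)g_1(\eta)P(1,\eta).
$$
Apply this to the multiples of $\prod_{l\in J}(w_1+s_lX_l)$. Then \eqref{e:orth} with $r=0$ shows that $g_1$ is constant on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:heavy}]
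Let $\phi:\cA^{f'}\to\cA^f$ be an isomorphism. We normalize $f'$ like $f$, and mark its data with primes. If both are special, then $f\sim f'$. Otherwise we may assume that $f$ is not special. If (a) holds for $f$, then $f'$ is not special either, as $\dim\mathcal N\leq2$. So Lemma~\ref{l:square} gives (b) for one of the two rings, or (a) for both. In every case we can arrange that $\phi(u')\in ku$.

The annihilator of $u$ in degree one is the span $W$ of $u,w_1,w_2,w_3$, and
$$
\cA^f/(W)=k[X_l\mid l\in N]/(X_l^2).
$$
The only linear forms of square zero in this quotient are the multiples of the variables. After renumbering $N$, we therefore have $\phi(X_l')\in k^\times X_l+W$.

The following descriptions come from \eqref{e:basis}. The number of constant indices is $4-\dim W$. The number of $i$ with $g_i=\eta_l$ is $\dim\{x\in W\mid xW\subseteq k\,uX_l\}-1$. The subspace $W_0=\{x\in W\mid xW\subseteq u\cA_1^f\}$ is spanned by $u$ and the $w_i$ with $i$ linear. The elements $x\in W$ with $xW_0=0$ and $\dim xW=1$ are those in $k^\times w_i+ku$ with $i$ ordinary. All of this is preserved by $\phi$. After permuting $1,2,3$, we thus have $g_i'=g_i$ for the constant and linear indices, and $\phi(w_i')\in k^\times w_i+ku$ for the ordinary ones.

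Fix an ordinary $i$. Modulo $u$ and the $w_j$ with $j\neq i$, write
$$
\phi(w_i')\equiv\kappa w_i,\qquad\phi(X_l')\equiv\lambda_lX_l+\tau_lw_i,
$$
with $\kappa,\lambda_l\neq0$. Note that $\phi(w_j')\equiv0$ for $j\neq i$. Let $\eta$ be any vertex with $\eta_l=-1$ for all $l$ tied to $i$. The point $w_i=1$, $u=w_j=0$, $X_l=\eta_l$ satisfies all relations of degree at most $2$. Evaluating $\phi(X_l')^2=\sum_j\phi(w_j')^2$ there gives $(\lambda_l\eta_l+\tau_l)^2=\kappa^2$.

If $l$ is not tied to $i$, both values of $\eta_l$ occur, so $\tau_l=0$ and $\lambda_l=\pm\kappa$. If $l$ is tied to $i$, then $\lambda_l-\tau_l=\pm\kappa$ and $w_i^3=-w_i^2X_l$. In both cases there is a sign $t_l$ with
$$
w_i^2\,\phi(X_l')=t_l\kappa\,w_i^2X_l.
$$
Consequently $\phi$ maps $w_i'^2\prod_{l\in J}(w_i'+s_lX_l')$ to a non-zero multiple of $w_i^2\prod_{l\in J}(w_i+s_lt_lX_l)$.

By Lemma~\ref{l:faces}, the functions $g_i(\eta)$ and $g_i'(t\eta)$ are non-zero constants on the same vertices and edges. These vertices and edges form a graph. By monotonicity, its connected components are the non-empty level sets for the values $1$ and $-1$, for either function. Hence $g_i'(t\eta)=\pm g_i(\eta)$ with a global sign. Lemma~\ref{l:monotone} gives $g_i'=g_i$ or $g_i'=g_i^*$. Lemma~\ref{l:triples} completes the proof.
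\end{proof}

\section{The Ring Structure}\label{s:main}

We can now state the classification.

\begin{thm}\label{t:main}
Let $\theta$ and $\theta'$ be stability conditions for $m\geq4$ points, and let $k$ be a field of characteristic different from $2$. The graded $k$-algebras $\cA^\theta$ and $\cA^{\theta'}$ are isomorphic if and only if
\begin{enumerate}
\item $f_{\theta'}\sim f_\theta$, or
\item $f_\theta$ has a heavy quadruple and $f_{\theta'}\sim f_\theta^*$.
\end{enumerate}
\end{thm}

\begin{proof}
If one of the two sign functions has a center, apply Proposition~\ref{p:center}. Otherwise both have heavy quadruples by Lemma~\ref{l:dichotomy}, and Proposition~\ref{p:heavy} applies. The converse is part of Proposition~\ref{p:heavy}.
\end{proof}

The answer thus does not depend on $k$. Each ring belongs to at most two classes of sign functions, and Lemma~\ref{l:triples} says exactly when there are two. For non-generic $\theta$ the theorem concerns the semi-stable stack, not its singular coarse space. For generic $\theta$ the grading may be ignored, since $\cA^\theta$ is a local algebra isomorphic to its associated graded algebra.

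Smooth projective rational varieties are simply connected, and they are formal over $\Q$ by \cite{DGMS,Sul}. Their rational homotopy type is therefore determined by the rational cohomology ring, and we obtain the following.

\begin{cor}
For generic $\theta$ and $\theta'$, the varieties $M^\theta$ and $M^{\theta'}$ have the same rational homotopy type if and only if one of the two conditions of Theorem~\ref{t:main} holds.
\end{cor}

\begin{ex}
Take weights proportional to $(2,1,1,1,\delta,\ldots,\delta)$ and to $(1,1,1,\delta,\ldots,\delta)$, with $\delta$ small. The triples are $(1,1,1)$ and $(1,1,-1)$, so these classes are distinct Regge transforms of each other. The second moduli space is $(\PP^1)^{m-3}$. For every $m\geq5$, the first one is rationally homotopy equivalent to it, but not homotopy equivalent by \cite[Thm.~3]{FHS}.
\end{ex}

There are sign functions with neither a center nor a heavy quadruple. They do not come from stability conditions, and we do not classify their rings in general. The next section treats those which arise from small desingularizations.

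\section{Small Desingularizations}\label{s:small}

Let $m=2n\geq6$, and let $M^0$ be the quotient for the symmetric stability. Its singular points correspond to the partitions of $[m]$ into two sets of size $n$. Let $\mathcal F_n$ be the set of generic sign functions for which all sets with more than $n$ elements are forbidden. Such a function chooses one forbidden half of each partition, so $|\mathcal F_n|=2^{\binom{2n}{n}/2}$.

The two small desingularizations $M^{\theta^\pm}\to M^0$ of \cite{FR,Rei} are obtained by slightly raising or lowering $\theta_1$. They make opposite choices at every singular point. For $f\in\mathcal F_n$, the quotient $M^f=U_f/\PGL_2$ is therefore obtained by gluing open pieces of these two. It is a small desingularization of $M^0$, not necessarily projective, and $H^*(M^f;k)\cong\cA^f$ by Proposition~\ref{p:pres}. For $n=3$ we obtain the $1024$ small resolutions of the Segre cubic, which were classified as varieties by Finkelnberg \cite{Fin}; see also \cite{Hub}.

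\begin{thm}\label{t:small}
Let $f,f'\in\mathcal F_n$, and let $k$ be a field of characteristic different from $2$.
\begin{enumerate}
\item If $n\geq4$, then $H^*(M^f;k)\cong H^*(M^{f'};k)$ if and only if $f\sim f'$.
\item If $n=3$, the $13$ classes in $\mathcal F_3$ give exactly $12$ rings. The only coincidence is between the stabilities proportional to $(3,2,2,2,1,1)$ and $(3,3,3,2,1,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $n\geq4$ there are no forbidden triples, so every index is a center and Proposition~\ref{p:center} applies.

Let $n=3$. The \emph{link} $L_a$ is the graph on $[6]-\{a\}$ whose edges are the pairs $bc$ with $\{a,b,c\}$ forbidden. Let $d_a$ be its number of edges. Then $\sum d_a=30$, and we assume that $d_6$ is maximal. The complement $G$ of $L_6$ determines $f$. If $G$ has $e$ edges, then $d_6=10-e$, and $d_a=4+e-2\deg_Ga$ for $a\leq5$. So $e\leq5$, and all degrees in $G$ are at least $e-3$. This leaves thirteen graphs: eight with $e\leq3$, four with $e=4$, and the pentagon.

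The empty graph gives a center, and Proposition~\ref{p:center} separates its ring from all others. Seven graphs have an edge whose three complementary vertices are independent; these vertices form a heavy quadruple together with $6$. The remaining five graphs are listed in the table below.

In the presence of a heavy quadruple, each $g_i$ is one of $\eta_5$, $\eta_6$, $\min(\eta_5,\eta_6)$, $\max(\eta_5,\eta_6)$, and all such triples occur. Up to permutations and duality there are six triples, so Proposition~\ref{p:heavy} gives six rings. By Lemma~\ref{l:triples}, only the triple without linear index splits into two classes. These are the two stabilities in the statement.

It remains to separate the last five rings from each other and from these six. Regard a linear form on $\cA_2^f$ as a symmetric bilinear form on $\cA_1^f=k^6$. Let $\Sigma_r$ be the set of those of rank exactly $r$, up to scalars. Then $\Sigma_1$ consists of the points $[\epsilon]$ which are not constant on any forbidden triple. If all $d_a<10$, these correspond to the pairs lying in four forbidden triples.

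A form of rank two has matrix $(\alpha_a\beta_b+\alpha_b\beta_a)$, with $\alpha,\beta$ independent. The relations say that $y=\alpha_a\beta_a$ does not depend on $a$, and that
$$
\Big(\sum_{a\in T}\alpha_a\Big)\Big(\sum_{a\in T}\beta_a\Big)=y\qquad\text{for all forbidden triples }T.
$$
If $y\neq0$, this equation means that two of the $\alpha_a$, $a\in T$, are opposite. Applying any odd map $k^\times\to\{\pm1\}$ to $\alpha$ then gives a point of $\Sigma_1$. As the $\alpha_a^2$ are not all equal, we get at least two points. So if $|\Sigma_1|\leq1$, we have $y=0$. The supports $A$ and $B$ of $\alpha$ and $\beta$ are then disjoint, and we may assume $|A|\leq|B|$.
\begin{itemize}
\item Let $A=\{a\}$. The condition is $\beta_b+\beta_c=0$ for all edges $bc$ of $L_a$. The dimension of the solution space is the number of bipartite components of $L_a$, which is at least $5-d_a$.
\item Let $A=\{a,a'\}$. On the other four indices, consider the union of $L_a$ and $L_{a'}$. It meets each of the three perfect matchings, so it contains a triangle or a three-edge star. Also $\beta_b+\beta_c=0$ along its edges. A triangle would force $|B|\leq1$, so the union is a star, with center $b$ say. Equivalently, $L_b$ contains the complete bipartite graph $K_{2,3}$ with small side $A$. This determines $\beta$ up to scalars. If $d_b\leq8$, some forbidden triple contains $A$, which forces $\alpha_a=-\alpha_{a'}$. Each such subgraph then gives exactly one point.
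\item Let $|A|=|B|=3$. Some $b,b'\in B$ have $\beta_b+\beta_{b'}\neq0$. No triple $\{a,b,b'\}$ with $a\in A$ is forbidden, so their complements are. All pairwise sums of the three non-zero entries of $\alpha$ then vanish, which is impossible.
\end{itemize}
The forbidden triples are the non-edges of $G$ together with $6$, and the complements in $[5]$ of the edges of $G$. Reading off the links gives the following table. Its third column lists the $a$ for which $L_a$ has a bipartite component, once for each such component.
\begin{center}
\begin{tabular}{l|c|c|c|c}
edges of $G$&$|\Sigma_1|$&bipartite components&subgraphs $K_{2,3}$&$\Sigma_2$\\\hline
$12,34$&$1$&$1,2,3,4$&$2$&$6$ points\\
$12,23,45$&$0$&$2,2,4,5$&$1$&dimension $1$\\
$12,13,23,45$&$0$&$1,2,3,4,5,6$&$3$&$9$ points\\
$12,23,34,45$&$0$&$2,3,4$&$0$&$3$ points\\
$12,23,34,45,15$&$0$&none&$0$&empty
\end{tabular}
\end{center}
So these five rings are pairwise non-isomorphic.

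Finally, suppose that $f$ has a heavy quadruple with $p$ linear indices. Each ordinary index contributes one point to $\Sigma_1$, so $|\Sigma_1|=3-p$. For $l\in N$ we have $d_l=3-p+2\,|\{i\mid g_i=\eta_l\}|$. If $|\Sigma_1|=1$, then some $d_l\leq3$, so $\dim\Sigma_2\geq1$. If $\Sigma_1$ is empty, then some $d_l\leq2$, so $\dim\Sigma_2\geq2$. Neither situation occurs in the table.
\end{proof}

Since a class contains at most $(2n)!$ sign functions, the two rings of \cite{FR} are part of a doubly exponential family.

\begin{cor}
For $n\geq4$, the variety $M^0$ has at least $2^{\binom{2n}{n}/2}/(2n)!$ small desingularizations with pairwise non-isomorphic cohomology rings, over $\Q$ and even over $\mathbb{C}$.
\end{cor}

\end{document}
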